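\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\begin{document}

\title[Endpoint bounds via sumsets]{Endpoint $L^p\to L^q$ bounds for polynomial curves via sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stovall's uniform endpoint bounds for convolution with affine arclength measure on polynomial curves in $\R^d$. Polynomial partitioning reduces the main estimate to the Pl\"unnecke--Ruzsa sumset inequality, and no band structures are needed. The proof gives the full range of Lorentz space bounds, including the borderline cases.
\end{abstract}

\maketitle

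%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Given a polynomial map $P:\R\to\R^d$ and an interval $I$, consider convolution with affine arclength measure on $P(I)$:
\[
T_Pf(x):=\int_I f(x-P(t))\,|L_P(t)|^{\frac{2}{d(d+1)}}\,dt,\qquad L_P:=\det(P',\ldots,P^{(d)}).
\]
Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $d\geq3$, $p_d:=\frac{d+1}{2}$ and $q_d:=\frac{d(d+1)}{2(d-1)}$, and suppose that $P$ has degree at most $N$. If $1\leq u\leq v\leq\infty$, $u\leq q_d$ and $v\geq p_d$, then
\[
T_P:L^{p_d,u}(\R^d)\to L^{q_d,v}(\R^d)\quad\text{and}\quad T_P:L^{q_d',v'}(\R^d)\to L^{p_d',u'}(\R^d),
\]
with norms bounded in terms of $d,N,u,v$. In particular, the $L^{p_d}\to L^{q_d}$ and $L^{q_d'}\to L^{p_d'}$ norms of $T_P$ are bounded in terms of $d$ and $N$.
\end{theorem}

For $d\geq4$, $u<v$, $u<q_d$ and $v>p_d$, this is the main theorem of Stovall \cite{Sto}. The borderline cases come with the proof and appear to be new. The three conditions $u\leq v$, $u\leq q_d$, $v\geq p_d$ are necessary already for the moment curve $(t,t^2,\ldots,t^d)$; see \cite[\S3]{StoCCC}.

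We recall the earlier work. Uniform Lebesgue space bounds are due to Oberlin \cite{Ob} for $d=2$ and to Dendrinos, Laghi and Wright \cite{DLW} for $d=3$. Borderline Lorentz bounds in the plane were obtained by Bak, Oberlin and Seeger \cite{BOS}. In higher dimensions, Christ \cite{ChCCC} proved the restricted weak type bound for the moment curve by iterating the operator and its adjoint and sorting the resulting parameters into ``bands''. The proof in \cite{Sto} uses weighted one-stage and two-stage band structures. It controls the resulting Jacobians by reworking the decomposition algorithm of Dendrinos and Wright \cite{DW}, and it passes to the strong type by the argument of \cite{ChQex,StoCCC}. Extensions to other curves and to operators without translation invariance are in \cite{DS,CDSS}.

The closest work in method is that of Gressman \cite{GrKBL}. He deduced a restricted strong type bound for the moment curve from the Kakeya--Brascamp--Lieb inequalities of Zhang \cite{Zhang} and Zorin-Kranich \cite{ZK}, and later gave a testing condition for strong type bounds \cite{GrTest}. Those results rest on the visibility method of Guth \cite{GuthK}. Optimal transport has recently given other proofs of curved Kakeya inequalities \cite{HJ,BC}, but with the square of the determinant as weight, whereas we need its first power.

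We follow Gressman in using a multilinear inequality of Kakeya type (Lemma~\ref{lemma:ml}) in place of band structures, and we claim no novelty for its statement. Two observations make the proof short and complete. First, for translates of fixed varieties this inequality has a one-page proof, which we have not seen elsewhere: on each cell of a fine polynomial partition it is just the Pl\"unnecke--Ruzsa inequality. Second, the bounds with $v<q_d$ follow from the same inequality when two copies of the curve are replaced by the surface $P(t)-P(t')$.

The idea of comparing sets of very different measures is due to Christ \cite{ChQex}, and our Lemmas~\ref{lemma:E} and~\ref{lemma:F} are counterparts of the two main lemmas of \cite{Sto}. Choosing separated parameters goes back to \cite{ChCCC}, and discarding parameters near a degenerate point to \cite{Gr04,DLW,Sto}. No result of these papers is assumed. Besides textbook material (Lorentz spaces, B\'ezout's theorem, Schur polynomials), we quote only the three general facts stated at the start of Section~\ref{sec:ml}.

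\subsection*{Notation}
Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$ and $N$, as does the exponent $\eps>0$, which may change from line to line. All sets and functions are Borel. We abbreviate
\[
M:=\frac{d(d+1)}2,\qquad p:=p_d=\frac Md,\qquad q:=q_d=\frac M{d-1}.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First reductions and a geometric inequality}\label{sec:red}

We may assume $L_P\not\equiv0$. For a curve $\gamma$, put
\[
J_\gamma(t_1,\ldots,t_d):=\det(\gamma'(t_1),\ldots,\gamma'(t_d)).
\]

\begin{theorem}[Dendrinos and Wright \cite{DW}]\label{thm:DW}
Up to finitely many points, $\R$ is a union of $O(1)$ open intervals, on each of which
\[
|L_P(t)|\sim A|t-b|^K,\qquad |J_P(t_1,\ldots,t_d)|\gtrsim\prod_{i}|L_P(t_i)|^{1/d}\prod_{i<j}|t_i-t_j|.
\]
Here $A>0$, the integer $K\in[0,dN]$ and the real number $b$ depend on the interval, and $b$ does not belong to it.
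\end{theorem}

This theorem is also an input to \cite{DLW,Sto}. We include a short proof in Section~\ref{sec:DW}, which a reader willing to quote \cite{DW} may skip.

Since $T_P$ is positive, it suffices to consider $f\geq0$ and a bounded interval $I$ inside one of these intervals. Translating and reflecting the parameter, we take $b=0$ and $I\subset(0,\infty)$. Let $w(t):=(At^K)^{1/M}$, and reparametrize by
\[
s(t):=\int_0^tw,\qquad \gamma(s(t)):=P(t),\qquad U:=s(I)\subset(0,\infty).
\]
Then $T_Pf\sim Tf$, where $T$ and its adjoint are given by
\[
Tf(y):=\int_Uf(y-\gamma(s))\,ds,\qquad T^*g(x)=\int_Ug(x+\gamma(s))\,ds.
\]

The weight $w$ is a constant multiple of $s^{2\theta}$, where $\theta:=\frac{K}{2(K+M)}$. Note that $\theta\geq0$ and $\frac12-\theta\gtrsim1$. Since $M/d=1+\frac{d-1}2$, Theorem~\ref{thm:DW} gives
\[
|J_\gamma(s_1,\ldots,s_d)|=\frac{|J_P(t_1,\ldots,t_d)|}{\prod_iw(t_i)}\gtrsim\prod_{i<j}\sqrt{w(t_i)w(t_j)}\,|t_i-t_j|,
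\]
where $s_i=s(t_i)$. If $t_i<t_j$, then $w(t_j)(t_j-t_i)\geq s_j-s_i$. Hence on $U^d$,
\begin{equation}\label{eq:J}
|J_\gamma|\gtrsim\prod_{i<j}\rho(s_i,s_j),\qquad \rho(s,s'):=|s-s'|\Big(\frac{\min(s,s')}{\max(s,s')}\Big)^\theta.
\end{equation}
The formula $\rho(s,s+h)=h^{1-\theta}(s^{-1}+h^{-1})^{-\theta}$ shows that, for $0<a\leq a'$,
\begin{equation}\label{eq:rho}
s,s'\gtrsim a,\quad|s-s'|\gtrsim a'\quad\Longrightarrow\quad\rho(s,s')\gtrsim a^\theta(a')^{1-\theta}\geq\sqrt{aa'}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deduction of Theorem \ref{thm:main} from two lemmas}

Both lemmas say that sets of very different measures have almost disjoint images.

\begin{lemma}\label{lemma:E}
If $0<|E_1|\leq|E_2|<\infty$, then
\[
\Big\|\min_{j=1,2}\,|E_j|^{-1/p}\,T\chi_{E_j}\Big\|_{L^q}\lesssim\Big(\frac{|E_1|}{|E_2|}\Big)^\eps.
\]
\end{lemma}

\begin{lemma}\label{lemma:F}
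If $0<|F_1|\leq|F_2|<\infty$, then
\[
\Big\|\min_{j=1,2}\,|F_j|^{-1/q'}\,T^*\chi_{F_j}\Big\|_{L^{p',\infty}}\lesssim\Big(\frac{|F_1|}{|F_2|}\Big)^\eps.
\]
\end{lemma}

We pass from sets to functions by a standard kind of almost orthogonality argument.

\begin{claim*}
Let $(V,a,r)$ be $(T,p,q)$ or $(T^*,q',p')$. Suppose that
\[
\Big\|\min_{j=1,2}\,|E_j|^{-1/a}\,V\chi_{E_j}\Big\|_{L^r}\lesssim\Big(\frac{|E_1|}{|E_2|}\Big)^\eps
\]
whenever $0<|E_1|\leq|E_2|<\infty$. Then $\|Vf\|_{L^r}\lesssim\|f\|_{L^{a,r}}$.
\end{claim*}

\begin{proof}
Let $0\leq f\in L^{a,r}$ have decreasing rearrangement $f^*$. For $j\in\Z$ choose $E_j\supset\{f>f^*(2^j)\}$ with $|E_j|=2^j$. Then $f\leq\sum_jf^*(2^{j-1})\chi_{E_j}$ almost everywhere, so $Vf\leq\sum_jc_jh_j$ almost everywhere, where
\[
h_j:=2^{-j/a}V\chi_{E_j},\qquad c_j:=2^{j/a}f^*(2^{j-1}),\qquad\|c\|_{\ell^r}\sim\|f\|_{L^{a,r}}.
\]
By monotone convergence we may restrict $j$ to a finite set. Partition $\R^d$ into sets $X_k$ on which $h_k=\max_jh_j$. On $X_k$ we have $h_j=\min(h_j,h_k)$, so $\|h_j\|_{L^r(X_k)}\lesssim2^{-\eps|j-k|}$. By the inequalities of Minkowski and Young,
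\[
\Big\|\sum_jc_jh_j\Big\|_{L^r}^r\lesssim\sum_k\Big(\sum_jc_j2^{-\eps|j-k|}\Big)^r\lesssim\|c\|_{\ell^r}^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lemma:E} and the claim give $T:L^{p,q}\to L^q$, and so $T^*:L^{q'}\to L^{p',q'}$. The minimum $g$ in Lemma~\ref{lemma:F} therefore satisfies $\|g\|_{L^{p',q'}}\lesssim1$. As $q'<p'$, that lemma improves to
\[
\|g\|_{L^{p'}}^{p'}\lesssim\|g\|_{L^{p',q'}}^{q'}\|g\|_{L^{p',\infty}}^{p'-q'}\lesssim(|F_1|/|F_2|)^\eps.
\]
The claim now gives $T^*:L^{q',p'}\to L^{p'}$, and so $T:L^p\to L^{q,p}$.

Thus $T_P:L^{p,r}\to L^{q,r}$ for $r=p$ and for $r=q$. The same follows for $p<r<q$, because
\[
(L^{a,p},L^{a,q})_{\vartheta,r}=L^{a,r}\quad\text{when}\quad\tfrac1r=\tfrac{1-\vartheta}p+\tfrac\vartheta q,\quad 0<\vartheta<1,
\]
for $1<a<\infty$ \cite[Theorem 5.3.1]{BL}. Since $T_P$ is the adjoint of $T_{-P}$, also $T_P:L^{q',r'}\to L^{p',r'}$ for $p\leq r\leq q$. Given $u,v$ as in the theorem, take $r=\max(u,p)\in[p,q]$. Then $u\leq r\leq v$, and the nesting of Lorentz spaces gives both assertions. The Lebesgue space bounds are the case $(u,v)=(p,q)$.
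\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Lemma \ref{lemma:E}}

\subsection{Setup}
Each of the two lemmas is proved by bounding an integral of $|J_\gamma|$ from above and from below. The upper bounds come from the next lemma, whose proof is in Section~\ref{sec:ml}.

\begin{lemma}\label{lemma:ml}
Let $k_1,\ldots,k_m$ be positive integers with sum $d$, where $m\geq2$. Let $\Gamma_i:\R^{k_i}\to\R^d$ be polynomial maps of degree at most $N$, and define $\Phi:\R^d\to\R^d$ by $\Phi(t_1,\ldots,t_m):=\sum_i\Gamma_i(t_i)$. Given sets $E_i\subset\R^d$ of finite measure, put
\[
\cJ(y):=\int_{\R^d}\prod_{i=1}^m\chi_{E_i}(y-\Gamma_i(t_i))\,|\det\Phi'(t)|\,dt.
\]
Then $\int\cJ^{1/(m-1)}\lesssim\prod_i|E_i|^{1/(m-1)}$.
\end{lemma}

We use two cases. In the first, $m=d$ and every $\Gamma_i$ is $P$. In the second, $m=d-1$, $\Gamma_i=P$ for $i\leq d-2$, and $\Gamma_{d-1}(t,t')=P(t)-P(t')$. In both, $|\det\Phi'|=|J_P|$. Define
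\begin{align*}
\cJ_1(y)&:=\int_{U^d}\prod_{i=1}^d\chi_{E_i}(y-\gamma(s_i))\,|J_\gamma(s)|\,ds,\\
\cJ_2(y)&:=\int_{U^d}\chi_F\big(y-\gamma(s_{d-1})+\gamma(s_d)\big)\prod_{i=1}^{d-2}\chi_E(y-\gamma(s_i))\,|J_\gamma(s)|\,ds.
\end{align*}
Since $|J_\gamma(s)|\,ds=|J_P(t)|\,dt$, the two cases give
\begin{align}
\int\cJ_1^{1/(d-1)}&\lesssim\prod_{i=1}^d|E_i|^{1/(d-1)},\label{eq:up1}\\
\int\cJ_2^{1/(d-2)}&\lesssim|E|\,|F|^{1/(d-2)}.\label{eq:up2}
\end{align}

For the lower bounds, let $S\subset U$ satisfy $|S|\geq a>0$. Deleting from $S$ the $\frac a{4d}$-neighborhoods of at most $d$ points leaves measure at least $a/2$. Let $\Omega(S,a)$ be the set of $(s_1,\ldots,s_{d-1})\in S^{d-1}$ for which the points $0,s_1,\ldots,s_{d-1}$ are at least $\frac a{4d}$ apart. Choosing the $s_i$ one at a time, we see that $|\Omega(S,a)|\geq(a/2)^{d-1}$. On this set $\rho(s_i,s_j)\gtrsim a$ for $i<j<d$, by \eqref{eq:rho}.

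Suppose that a set $\omega\subset U^d$ contains, over each point of $\Omega(S,a)$, a set of values $s_d$ of measure $\gtrsim\beta$ on which $\prod_{i<d}\rho(s_i,s_d)\gtrsim\Pi$. Since $(d-1)+\binom{d-1}2=M-d$, it follows from \eqref{eq:J} that
\begin{equation}\label{eq:low}
\int_\omega|J_\gamma|\gtrsim a^{M-d}\,\beta\,\Pi.
\end{equation}

\subsection{Completion of the proof}
Let $h$ be the minimum in Lemma~\ref{lemma:E}, and let $R:=|E_2|/|E_1|$. Form $\cJ_1$ with the sets $E_1,\ldots,E_1,E_2$. Fix $y$ with $h(y)>0$, and put
\[
\alpha_j:=h(y)|E_j|^{1/p},\qquad S_j:=\{s\in U:y-\gamma(s)\in E_j\}.
\]
Then $|S_j|\geq\alpha_j$ and $\alpha_1\leq\alpha_2$. Given a point of $\Omega(S_1,\alpha_1)$, the $s_d\in S_2$ at distance at least $\frac{\alpha_2}{4d}$ from $0,s_1,\ldots,s_{d-1}$ form a set of measure at least $\alpha_2/2$. For these, $\rho(s_i,s_d)\gtrsim\alpha_1^\theta\alpha_2^{1-\theta}$ by \eqref{eq:rho}. So \eqref{eq:low} gives
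\begin{align*}
\cJ_1(y)&\gtrsim\alpha_1^{M-d}\alpha_2\,(\alpha_1^\theta\alpha_2^{1-\theta})^{d-1}=\alpha_1^M(\alpha_2/\alpha_1)^{p+(d-1)(\frac12-\theta)}\\
&=h(y)^M\,|E_1|^{d-1}|E_2|\,R^{(d-1)(\frac12-\theta)/p}.
\end{align*}
Inserting this in \eqref{eq:up1} yields $\int h^q\lesssim R^{-(\frac12-\theta)/p}$. As $\frac12-\theta\gtrsim1$, Lemma~\ref{lemma:E} follows.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Lemma \ref{lemma:ml}}\label{sec:ml}

We use the following well-known facts, in which $D\geq1$ is an integer.

\begin{itemize}
\item[(A)] \emph{The Pl\"unnecke--Ruzsa inequality} (\cite{Ru89,Ru97}; see also \cite[\S2.2]{FMZ}). For compact sets $X,B_1,\ldots,B_m\subset\R^d$,
\[
|X|^{m-1}\,|B_1+\cdots+B_m|\leq\prod_{i=1}^m|X+B_i|.
\]
\item[(B)] \emph{Polynomial partitioning} (\cite{GK}, \cite[Theorem 1.4]{GuthR}). If $0\leq W\in L^1(\R^d)$, there is a nonzero polynomial $Q$ of degree at most $D$ such that $\int_OW\leq C_dD^{-d}\|W\|_1$ for every connected component $O$ of $\{Q\neq0\}$.
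\item[(C)] \emph{Counting components} (\cite{Warren}). If $Q$ is a polynomial of degree at most $D$ on $\R^k$, then $\{Q\neq0\}$ has at most $C_kD^k$ connected components.
\end{itemize}
Fact (B) is an iteration of the ham sandwich theorem. For \eqref{eq:up1} and \eqref{eq:up2}, fact (C) is needed only on the line and in the plane.

\medskip

By outer regularity we may assume that the $E_i$ are open. By monotone convergence we may then replace each $E_i$ in the definition of $\cJ$ by a compact set $E_i'\subset E_i$, and restrict each $t_i$ to a closed ball $H_i$. Now $W:=\cJ^{1/(m-1)}$ is bounded and supported in a cube. Fix $\delta>0$ such that $E_i$ contains the $\delta$-neighborhood of $E_i'$ for every $i$.

\emph{One cell.} Let $O$ be an open set of diameter less than $\delta$, and consider the open sets
\[
E_i(O):=\{x\in E_i:\ x+\Gamma_i(\R^{k_i})\text{ meets }O\}.
\]
Fix $y\in O$, and define compact sets
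\[
B_i:=\{\Gamma_i(t_i):t_i\in H_i,\ y-\Gamma_i(t_i)\in E_i'\}.
\]
By B\'ezout's theorem, a point has at most $N^d$ preimages under $\Phi$ at which $\det\Phi'\neq0$. The area formula therefore gives $\cJ(y)\leq N^d|B_1+\cdots+B_m|$. By the choice of $\delta$, the whole difference set $O-B_i$ lies in $E_i(O)$. Applying (A) to compact subsets of $O$ and the sets $-B_i$, we obtain $|O|^{m-1}\cJ(y)\lesssim\prod_i|E_i(O)|$. As $y\in O$ was arbitrary,
\begin{equation}\label{eq:cell}
\Big(\int_OW\Big)^{m-1}\lesssim\prod_{i=1}^m|E_i(O)|.
\end{equation}

\emph{Summing over cells.} Choose $D$ hyperplanes, including those through the faces of the cube, which cut the cube into boxes of diameter less than $\delta$. The size of $D$ will not matter. Multiply the polynomial in (B) by the $D$ affine functions defining these hyperplanes, and call the product $Q$. By a cell we mean a component of $\{Q\neq0\}$ inside the cube. The cells cover the cube up to a null set, and each satisfies both \eqref{eq:cell} and $\int_OW\lesssim D^{-d}\|W\|_1$.

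For fixed $x$, the polynomial $Q(x+\Gamma_i(\cdot))$ has degree at most $2DN$. By (C), the set where it is nonzero has $\lesssim D^{k_i}$ components, and $x+\Gamma_i$ maps each of them into one component of $\{Q\neq0\}$. Thus $x$ belongs to $E_i(O)$ for $\lesssim D^{k_i}$ cells $O$, so that
\[
\sum_O|E_i(O)|\lesssim D^{k_i}|E_i|.
\]
By \eqref{eq:cell} and H\"older's inequality,
\begin{align*}
\|W\|_1=\sum_O\int_OW&\lesssim\big(D^{-d}\|W\|_1\big)^{1/m}\sum_O\prod_i|E_i(O)|^{1/m}\\
&\lesssim\big(D^{-d}\|W\|_1\big)^{1/m}\prod_i\big(D^{k_i}|E_i|\big)^{1/m}.
\end{align*}
The powers of $D$ cancel because $\sum_ik_i=d$. Since $\|W\|_1$ is finite, we conclude that $\|W\|_1^{m-1}\lesssim\prod_i|E_i|$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Lemma \ref{lemma:F}}

Let $E$ be the set where the minimum in the lemma exceeds $\lambda>0$. It has finite measure because $T^*\chi_{F_1}\in L^1$, and we may assume $|E|>0$. Put
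\[
R:=\frac{|F_2|}{|F_1|},\qquad\beta_j:=\lambda|F_j|^{1/q'},\qquad\alpha_j:=\frac{\beta_j|E|}{|F_j|}=\lambda|E||F_j|^{-1/q}.
\]
Then $T^*\chi_{F_j}>\beta_j$ on $E$, and $\alpha_2\leq\alpha_1$.

\subsection{Discarding small parameters}
By Fubini's theorem,
\[
\int_{\R^d}\big|\{s\in U:s<\tfrac{\alpha_2}4,\ x+\gamma(s)\in F_2\}\big|\,dx\leq\tfrac14\alpha_2|F_2|=\tfrac14\beta_2|E|.
\]
By Chebyshev's inequality there is a set $E'\subset E$ with $|E'|\geq|E|/2$ such that
\[
S'(x):=\{s\in U:s\geq\tfrac{\alpha_2}4,\ x+\gamma(s)\in F_2\}
\]
has measure at least $\beta_2/2$ for every $x\in E'$. We have $\int_{F_1}T\chi_{E'}=\int_{E'}T^*\chi_{F_1}\geq\beta_1|E|/2$. Hence $G:=\{y\in F_1:T\chi_{E'}(y)\geq\alpha_1/4\}$ satisfies
\begin{equation}\label{eq:G}
\int_GT\chi_{E'}\geq\tfrac12\beta_1|E|-\tfrac14\alpha_1|F_1|=\tfrac14\beta_1|E|.
\end{equation}

\subsection{A lower bound for $\cJ_2$}
Form $\cJ_2$ with the sets $E$ and $F_2$. Fix $y\in G$, and let
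\[
S:=\{s\in U:y-\gamma(s)\in E'\},\qquad a:=|S|=T\chi_{E'}(y)\gtrsim\alpha_1.
\]
Given a point of $\Omega(S,a)$, consider those $s_d\in S'(y-\gamma(s_{d-1}))$ at distance at least $\frac{\beta_2}{8d}$ from $0,s_1,\ldots,s_{d-1}$. They form a set of measure at least $\beta_2/4$, and for them all the characteristic functions in $\cJ_2(y)$ equal $1$. We claim that they satisfy
\begin{equation}\label{eq:prod}
\prod_{i<d}\rho(s_i,s_d)\gtrsim\beta_2(\alpha_1\alpha_2)^{(d-2)/2}.
\end{equation}
To see this we apply \eqref{eq:rho}, recalling that $0,s_1,\ldots,s_{d-1}$ are $\gtrsim\alpha_1$ apart and that $s_d\gtrsim\max(\alpha_2,\beta_2)$.

If $\beta_2\leq\alpha_1$, the $s_i$ nearest to $s_d$ contributes a factor $\gtrsim\beta_2$. Each of the other $d-2$ points is at distance $\gtrsim\alpha_1$ from $s_d$, and contributes $\gtrsim\sqrt{\alpha_1\alpha_2}$. If $\beta_2>\alpha_1$, every factor is $\gtrsim\sqrt{\alpha_1\beta_2}$. As $d\geq3$, the product is then $\gtrsim\beta_2\alpha_1^{d-2}$. In both cases \eqref{eq:prod} holds.

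Now \eqref{eq:low}, together with $a\gtrsim\alpha_1$ and $M-d\geq d-2$, gives
\[
\cJ_2(y)\gtrsim a^{M-d}\beta_2^2(\alpha_1\alpha_2)^{\frac{d-2}2}\gtrsim\big(T\chi_{E'}(y)\big)^{d-2}\,\alpha_1^{M-d}\beta_2^2\Big(\frac{\alpha_2}{\alpha_1}\Big)^{\frac{d-2}2}.
\]

\subsection{Completion of the proof}
Take the $(d-2)$th root, integrate over $G$, and use \eqref{eq:up2} and \eqref{eq:G}. The factor $|E|$ cancels, leaving
\begin{equation}\label{eq:F2}
|F_2|\gtrsim\alpha_1^{M-d}\beta_1^d\Big(\frac{\beta_2}{\beta_1}\Big)^2\Big(\frac{\alpha_2}{\alpha_1}\Big)^{\frac{d-2}2}.
\end{equation}
Since $M/q=d-1$, we have $\alpha_1^{M-d}\beta_1^d=\lambda^M|E|^{M-d}|F_1|$. The last two factors in \eqref{eq:F2} multiply to $R$ raised to the power
\[
\frac2{q'}-\frac{d-2}{2q}=2-\frac{(d+2)(d-1)}{2M}=1+\frac1M.
\]
Therefore $\lambda^M|E|^{M-d}\lesssim R^{-1/M}$, that is, $\lambda|E|^{1/p'}\lesssim R^{-1/M^2}$.\qed

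%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Theorem \ref{thm:DW}}\label{sec:DW}

Schur polynomials and compactness were used to prove this theorem by de Dios Pont \cite{dD}. Steps 2 and 3 below correspond to the gaps and dyadic intervals of \cite{DW}.

For $b\in\R$ write $P'(b+t)=\sum_{n=0}^{N-1}a_nt^n$, with $a_n\in\R^d$. For a subset $\nu=\{n_1<\cdots<n_d\}$ of $\{0,\ldots,N-1\}$, put
\[
c_\nu(b):=\det(a_{n_1},\ldots,a_{n_d}),\qquad S_\nu(t_1,\ldots,t_d):=\frac{\det(t_j^{n_i})}{\prod_{i<j}(t_j-t_i)}.
\]
The Schur polynomial $S_\nu$ is symmetric and homogeneous of degree $|\nu|:=\sum_j(n_j-j+1)$. By the tableau formula \cite[I.5]{Mac} it is a sum of $O(1)$ monomials with coefficient $1$, the largest of which is $\prod_jt_j^{n_j-j+1}$ when $0<t_1\leq\cdots\leq t_d$. These exponents are nondecreasing in $j$, so for such $t$,
\begin{equation}\label{eq:schur}
S_\nu(t)\sim\prod_jt_j^{n_j-j+1}\geq(t_1\cdots t_d)^{|\nu|/d}.
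\end{equation}
The Cauchy--Binet formula and its limit on the diagonal give
\begin{equation}\label{eq:CB}
\begin{aligned}
J_P(b+t_1,\ldots,b+t_d)&=\prod_{i<j}(t_j-t_i)\sum_\nu c_\nu(b)S_\nu(t_1,\ldots,t_d),\\
L_P(b+t)&=1!\,2!\cdots(d-1)!\sum_\nu c_\nu(b)S_\nu(t,\ldots,t).
\end{aligned}
\end{equation}

Let $\eta\in(0,1)$ be small, depending on $d$ and $N$. Call an open interval $I$ \emph{good} if there are $b\notin I$ and $\nu$ such that $c_\nu(b)\neq0$ and
\[
|c_\mu(b)|\,|t-b|^{|\mu|}\leq\eta\,|c_\nu(b)|\,|t-b|^{|\nu|}\qquad\text{whenever }t\in I,\ |\mu|\neq|\nu|.
\]
Open subintervals of good intervals are good.

\emph{Step 1: the estimates hold on a good interval.} We may take $b=0$ and $I\subset(0,\infty)$. An invertible linear map of $\R^d$ multiplies $J_P$, $L_P$ and all $c_\mu$ by the same constant, so we may also assume that $a_{n_1},\ldots,a_{n_d}$ is the standard basis. If $n\notin\nu$, the $i$th entry $a_{n,i}$ of $a_n$ is $\pm c_\mu$, where $\mu$ is obtained from $\nu$ by replacing $n_i$ with $n$. Since $|\mu|-|\nu|=n-n_i\neq0$, we get $|a_{n,i}|t^n\leq\eta t^{n_i}$ on $I$. If $n\in\nu$, the same holds without the factor $\eta$.

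Hence, for every $\mu=\{m_1<\cdots<m_d\}\neq\nu$ and all $t_1\leq\cdots\leq t_d$ in $I$, expanding the determinant over permutations $\pi$ gives
\begin{align*}
|c_\mu|\prod_jt_j^{m_j}&=\big|\det(a_{m_1}t_1^{m_1},\ldots,a_{m_d}t_d^{m_d})\big|\\
&\leq\eta\sum_\pi\prod_jt_j^{n_{\pi(j)}}\leq d!\,\eta\prod_jt_j^{n_j}.
\end{align*}
By \eqref{eq:schur}, $|c_\mu|S_\mu\lesssim\eta S_\nu$ on $I^d$. For small $\eta$ the term $\nu$ thus dominates both sums in \eqref{eq:CB}, and \eqref{eq:schur} gives the two estimates of Theorem~\ref{thm:DW} with $K=|\nu|$. Fix such an $\eta$.

\emph{Step 2: all but $O(1)$ scales about a point are good.} Fix $b$, and consider the nonzero monomials $|c_\mu(b)|r^{|\mu|}$ for $r>0$. Two of different degrees have ratio in $[\eta,\eta^{-1}]$ only for $r$ within an interval of the form $[r_0,\eta^{-2}r_0]$. Remove these $O(1)$ intervals. On each remaining interval one monomial is largest throughout, and it exceeds those of other degrees by a factor $\eta^{-1}$. So, apart from $b$ and $O(1)$ sets of the form $\{r_0\leq|t-b|\leq\eta^{-2}r_0\}$, the line is a union of $O(1)$ good intervals.

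\emph{Step 3: short intervals far from the zeros are good.} Let $Z$ consist of $0$ and the real parts of the complex zeros of $L_P$. Let $\nu_0:=\{0,\ldots,d-1\}$, the only $\nu$ with $|\nu|=0$. If $\dist(b,Z)\geq r>0$, then
\[
\max_\mu|c_\mu(b)|\,r^{|\mu|}\lesssim\sup_{|t|\leq r}|L_P(b+t)|\lesssim|L_P(b)|\sim|c_{\nu_0}(b)|.
\]
The second inequality follows by factoring $L_P$. For the first, rescale so that $r=1$, and apply a linear map to make the rows of the $d\times N$ matrix $(a_0,\ldots,a_{N-1})$ orthonormal. Then $|c_\mu(b)|\leq1$. The supremum is a continuous function on the compact set of such matrices, and it is positive because linearly independent polynomials have nonzero Wronskian. It is therefore $\gtrsim1$. The displayed bound shows that $(b,b+cr)$ is good, with $\nu=\nu_0$, for some $c\gtrsim1$.

\emph{Step 4: the decomposition.} Cut $\R$ at the points of $Z$ and at the midpoints between consecutive ones. On each of the $O(1)$ pieces, $\dist(t,Z)=|t-b|$ for a fixed $b\in Z$. By Step 2, the piece consists of $O(1)$ good intervals and $O(1)$ other intervals, each having length $\lesssim r_0$ and distance at least $r_0$ from $Z$ for some $r_0>0$. By Step 3, each of the latter splits, up to finitely many points, into $O(1)$ good intervals.\qed

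%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BOS} J.-G.~Bak, D.~M.~Oberlin and A.~Seeger, \emph{Two endpoint bounds for generalized Radon transforms in the plane}, Rev.\ Mat.\ Iberoamericana 18 (2002), 231--247.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{BC} S.~Brazitikos and A.~Carbery, \emph{Factorisation, Brascamp--Lieb and multilinear Kakeya via optimal mass transport}, arXiv:2612.38910.

\bibitem{ChCCC} M.~Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Internat.\ Math.\ Res.\ Notices 1998, no.~19, 1033--1048.

\bibitem{ChQex} M.~Christ, \emph{Quasiextremals for a Radon-like transform}, arXiv:1106.0722.

\bibitem{CDSS} M.~Christ, S.~Dendrinos, B.~Stovall and B.~Street, \emph{Endpoint Lebesgue estimates for weighted averages on polynomial curves}, Amer.\ J.\ Math.\ 142 (2020), 1661--1731.

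\bibitem{dD} J.~de Dios Pont, \emph{A geometric lemma for complex polynomial curves with applications in Fourier restriction theory}, arXiv:2003.14140.

\bibitem{DLW} S.~Dendrinos, N.~Laghi and J.~Wright, \emph{Universal $L^p$ improving for averages along polynomial curves in low dimensions}, J.~Funct.\ Anal.\ 257 (2009), 1355--1378.

\bibitem{DS} S.~Dendrinos and B.~Stovall, \emph{Uniform bounds for convolution and restricted X-ray transforms along degenerate curves}, J.~Funct.\ Anal.\ 268 (2015), 585--633.

\bibitem{DW} S.~Dendrinos and J.~Wright, \emph{Fourier restriction to polynomial curves I: a geometric inequality}, Amer.\ J.\ Math.\ 132 (2010), 1031--1076.

\bibitem{FMZ} M.~Fradelizi, M.~Madiman and A.~Zvavitch, \emph{Sumset estimates in convex geometry}, arXiv:2206.01565.

\bibitem{Gr04} P.~T.~Gressman, \emph{Convolution and fractional integration with measures on homogeneous curves in $\R^n$}, Math.\ Res.\ Lett.\ 11 (2004), 869--881.

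\bibitem{GrKBL} P.~T.~Gressman, \emph{$L^p$-improving estimates for Radon-like operators and the Kakeya--Brascamp--Lieb inequality}, Adv.\ Math.\ 387 (2021), 107831.

\bibitem{GrTest} P.~T.~Gressman, \emph{Testing conditions for multilinear Radon--Brascamp--Lieb inequalities}, arXiv:2201.12201.

\bibitem{GuthK} L.~Guth, \emph{The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture}, Acta Math.\ 205 (2010), 263--286.

\bibitem{GuthR} L.~Guth, \emph{A restriction estimate using polynomial partitioning}, J.~Amer.\ Math.\ Soc.\ 29 (2016), 371--413.

\bibitem{GK} L.~Guth and N.~H.~Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann.\ of Math.\ (2) 181 (2015), 155--190.

\bibitem{HJ} Y.~He and C.~Jian, \emph{Endpoint curved Kakeya--Brascamp--Lieb inequalities and low regularity}, arXiv:2612.20799.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ.\ Press, 1995.

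\bibitem{Ob} D.~M.~Oberlin, \emph{Convolution with measures on polynomial curves}, Math.\ Scand.\ 90 (2002), 126--138.

\bibitem{Ru89} I.~Z.~Ruzsa, \emph{An application of graph theory to additive number theory}, Scientia Ser.~A 3 (1989), 97--109.

\bibitem{Ru97} I.~Z.~Ruzsa, \emph{The Brunn--Minkowski inequality and nonconvex sets}, Geom.\ Dedicata 67 (1997), 337--348.

\bibitem{StoCCC} B.~Stovall, \emph{Endpoint bounds for a generalized Radon transform}, J.~Lond.\ Math.\ Soc.\ (2) 80 (2009), 357--374.

\bibitem{Sto} B.~Stovall, \emph{Endpoint $L^p\to L^q$ bounds for integration along certain polynomial curves}, J.~Funct.\ Anal.\ 259 (2010), 3205--3229; arXiv:1710.07668.

\bibitem{Warren} H.~E.~Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans.\ Amer.\ Math.\ Soc.\ 133 (1968), 167--178.

\bibitem{Zhang} R.~Zhang, \emph{The endpoint perturbed Brascamp--Lieb inequalities with examples}, Anal.\ PDE 11 (2018), 555--581.

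\bibitem{ZK} P.~Zorin-Kranich, \emph{Kakeya--Brascamp--Lieb inequalities}, Collect.\ Math.\ 71 (2020), 471--492.

\end{thebibliography}
\end{document}
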